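\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Div}{div}

\title[Forced Blow-up and Unforced Regularity]{Forced Blow-up and Unforced Regularity for Navier--Stokes Equations on Frequency Shells}
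\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 35B44, 76D03, 76E07}
\keywords{Navier--Stokes equations, smooth forcing, finite-time blow-up, global regularity, super-exponential shells, elliptical instability}

\begin{document}

\begin{abstract}
We consider the three-dimensional Navier--Stokes equations with dissipation $(-\Delta)^\alpha$ and with the nonlinearity restricted, by one radial Fourier multiplier, to the super-exponential shells $|\xi|\sim N_0^{b^n}$. Under smooth forcing, the sharp regularity threshold is $\alpha=5/(4b)$: below it, a Schwartz force drives the fluid from rest to a singularity. Without forcing, every smooth datum has a globally smooth solution as soon as $\alpha\geq5/(4b+2)$. For the ordinary Laplacian and $1<b<5/4$, the analogues of statements (A) and (C) of the Clay problem are therefore both true, and analytic forces produce no singularity. For geometric shells we obtain the same separation, for $5/6\leq\alpha<5/4$, in a discretely scale-invariant averaged Navier--Stokes equation. Consequently, the energy identity and harmonic-analysis estimates do not suffice to pass from forced to unforced blow-up.
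\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shell models are meant to reveal which mechanisms can produce a singularity in the Navier--Stokes equations. OpenAI \cite{OpenAI} has recently announced finite-time blow-up for these equations under a smooth force; see also Lei and Ren \cite{LeiRen1,LeiRen2}. This is statement (C) in Fefferman's formulation of the Clay problem \cite{Fefferman}. Statement (A), global regularity without force, remains open. The distinction is one motivation of Zhang's work \cite{Zhang} on sharp thresholds for unforced Katz--Pavlovi\'c models with super-exponential and geometric shells.

A smooth force is negligible compared with the other terms of the equation near a singularity, so one might expect that it can always be removed. We show that this expectation fails for the Navier--Stokes nonlinearity itself, once it is restricted to super-exponential shells. The restricted equation blows up under a smooth force, although all of its unforced solutions are smooth. We determine exactly when such forced blow-up occurs, and we give a second example, on geometric shells, which retains a scaling symmetry.

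\subsection{The models and functional setting}

All vector fields on $\R^3$ are real and divergence-free, and $\PP$ is the Leray projection. The \emph{spectrum} of $u$ is the support of $\widehat u(\xi)=\int e^{-ix\cdot\xi}u\dd x$. For $\nu,\alpha>0$ and a Fourier multiplier $M=m(D)$, we consider
\begin{equation}\label{eq:model}
 \partial_tu+\nu(-\Delta)^\alpha u+M\PP\bigl((Mu\cdot\nabla)Mu\bigr)=f,
 \qquad u(0)=u^0.
\end{equation}
The Navier--Stokes equations are the case $m=1$, $\alpha=1$. Fix a smooth $\varphi:\R\to[0,1]$, supported in $[1,2]$ and equal to $1$ on $[5/4,7/4]$. The \emph{super-exponential shells} are given by
\begin{equation}\label{eq:shells}
 m(\xi)=\sum_{n\geq0}\varphi(|\xi|/N_n),\qquad
 N_n=N_0^{b^n},\qquad b>1,\quad N_0^{b-1}>4.
\end{equation}
In particular $N_{n+1}>4N_n$. With this choice, \eqref{eq:model} is invariant under translations, rotations and reflections, and its nonlinearity conserves energy and helicity. Every triad of frequencies in $\{m=1\}$ interacts with its exact Navier--Stokes coefficient. Since $m$ is a symbol of order zero, \eqref{eq:model} is an averaged Navier--Stokes equation in the sense of Tao \cite{Tao}, of a particularly simple kind.

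For \emph{geometric shells}, fix $\Lambda>1$ and Schwartz fields $\psi,\widetilde\psi$ of unit $L^2$ norm with disjoint spectra in $\{2\pi<|\xi|<2\pi\Lambda^{1/2}\}$. Put $\psi_n=\Lambda^{3n/2}\psi(\Lambda^n\cdot)$, define $\widetilde\psi_n$ likewise, and write
\[
 x_n=\langle u,\psi_n\rangle,\qquad y_n=\langle u,\widetilde\psi_n\rangle,\qquad
 d_n=x_n-x_{n+1},\qquad \lambda_n=\Lambda^{5n/2}.
\]
The second model is
\begin{equation}\label{eq:geometric}
 \partial_tu+\nu(-\Delta)^\alpha u=\cC(u)+f,\qquad
 \cC(u)=\sum_{n\in\mathbb Z}\lambda_n\bigl(d_ny_n\widetilde\psi_n+y_n^2(\psi_{n+1}-\psi_n)\bigr).
\end{equation}
It satisfies $\langle\cC(u),u\rangle=0$, and for $f=0$ it is invariant under the Navier--Stokes scaling $u\mapsto\Lambda^{2\alpha-1}u(\Lambda^{2\alpha}t,\Lambda x)$. The symmetric bilinear operator associated with $\cC$ is a local cascade operator with ratio $\Lambda$ in the sense of \cite[Definition~3.1]{Tao}. By \cite[Theorem~3.2]{Tao}, every such operator is an averaged Euler bilinear operator when $\Lambda$ is sufficiently close to $1$. We use this fact only to interpret our results.

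A datum is \emph{smooth} if it lies in $H^\infty=\bigcap_kH^k(\R^3)$, and a force is smooth if it lies in $C^\infty([0,\infty);H^\infty)$. A \emph{Schwartz force} is an element of $C_c^\infty((0,\infty);\cS)$, where $\cS$ is the Schwartz class. A smooth force is \emph{analytic} if, for each $T<\infty$, there is $a>0$ with $e^{a|D|}f\in L^1(0,T;H^3)$. We write $T_{\max}$ for the lifespan of the $H^\infty$ solution, and call it \emph{globally smooth} if $T_{\max}=\infty$.

\subsection{Main results}

We begin with the Navier--Stokes nonlinearity on super-exponential shells.

\begin{theorem}[Super-exponential shells]\label{thm:main}
 Consider \eqref{eq:model} with the multiplier \eqref{eq:shells}.
 \begin{enumerate}
 \item If $\alpha\geq5/(4b)$, the solution is globally smooth for every smooth datum and every smooth force.
 \item If $0<\alpha<5/(4b)$, there is a Schwartz force for which the solution with $u^0=0$ becomes unbounded in finite time.
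 \item If $\alpha\geq5/(4b+2)$ and $f=0$, the solution is globally smooth for every smooth datum.
 \end{enumerate}
\end{theorem}

Part (2) is Theorem~\ref{thm:blowup}. The other two parts are contained in Theorem~\ref{thm:regularity}, which also allows Gevrey forces in part (3). The ranges in (2) and (3) always overlap, and the overlap contains $\alpha=1$ when $b<5/4$.

\begin{corollary}[The force cannot be removed]\label{cor:clay}
 Let $\alpha=1$ and $1<b<5/4$. For \eqref{eq:model}--\eqref{eq:shells}, every smooth datum has a globally smooth solution if the force is zero or analytic, whereas a suitable Schwartz force produces finite-time blow-up from rest.
\end{corollary}

A discrete scaling symmetry does not prevent this behavior.

\begin{theorem}[Geometric shells]\label{thm:geometric}
 Consider \eqref{eq:geometric} with any $\Lambda>1$.
 \begin{enumerate}
 \item If $\alpha\geq5/4$, the solution is globally smooth for every smooth datum and every smooth force.
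 \item If $0<\alpha<5/4$, there is a Schwartz force for which the solution with $u^0=0$ has $T_{\max}<\infty$.
 \item If $\alpha\geq5/6$ and $f=0$, the solution is globally smooth for every smooth datum.
 \item For the inviscid unforced equation, there is a Schwartz datum with $T_{\max}<\infty$.
 \end{enumerate}
\end{theorem}

Tao \cite{Tao} showed that an argument which applies to all energy-conserving averaged equations cannot prove statement (A). Our results give a complementary obstruction: such an argument cannot deduce the failure of (A) from (C). This remains so if it also uses the Euclidean symmetries and helicity, or if it also uses discrete scaling and unforced inviscid blow-up.

We do not decide (A) for the Navier--Stokes equations. Neither model is local in space or Galilean invariant, and arguments based on those properties are not obstructed. We also do not claim that the unforced exponents $5/(4b+2)$ and $5/6$ are optimal.

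\subsection{Previous work}

The dissipation exponent of the Katz--Pavlovi\'c model \cite{KP} corresponds to $2\alpha/5$ in our notation, so the dyadic values $1/3$, $2/5$ and $1/2$ become $5/6$, $1$ and $5/4$. Cheskidov \cite{Cheskidov} proved blow-up below $1/3$, and Barbato, Morandin, and Romito \cite{BMR} proved regularity of non-negative solutions at $2/5$. Zhang \cite{Zhang} reached $1/3$ for large geometric ratios, and found the threshold $1/(b+2)$ for super-exponential shells with $b<2$. In a fluid, however, two frequencies of size $N_n$ cannot generate one of size $N_n^b$. The interactions between distinct shells in \eqref{eq:model} are therefore of Obukhov type.

The closest earlier result is due to Palasek \cite{Palasek}. He proved blow-up under smooth forcing for the scalar Obukhov model on super-exponential shells, and raised the problem of realizing that cascade in the fluid nonlinearity. Our amplitudes and the role of the force follow his construction. As reported in \cite[Section~1.3]{Palasek}, Looi proved that the unforced Obukhov model is regular in the three-dimensional range, because high modes dissipate before they can be amplified. Our unforced estimates use this idea. Theorem~\ref{thm:main} establishes both phenomena for a partial differential equation in which each shell is infinite-dimensional, transports the higher shells, and interacts with itself. It does not embed the cascade in the unrestricted equations.

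Unforced blow-up is known for Tao's averaged equation \cite{Tao} and for a mixed shell model of Cheskidov, Dai, and Palasek \cite{CDP}. Miller \cite{Miller} obtained it for the Navier--Stokes nonlinearity restricted to special modes and polarizations, with $\alpha<\log3/(6\log2)$. For the full equations, the force can be taken in a Gevrey class \cite{LeiRen2}, while Constantin, Ignatova, and Vicol \cite{CIV} exclude a class of asymptotically axisymmetric singularities under analytic forcing. For unforced Euler blow-up, see \cite{Zheng,ABC}.

Cascades in which each layer amplifies the next at a stagnation point, with the error placed in the force, were developed by C\'ordoba, Mart\'inez-Zoroa, and Zheng \cite{CMZ,CMZZ}. Our amplifier is the elliptical instability of Pierrehumbert, Bayly, and Waleffe \cite{Pierrehumbert,Bayly,Waleffe}. Its iteration was proposed as a route to turbulence in \cite{McKeown}. The gates in \eqref{eq:geometric} are those of the Toda lattice, with growing coefficients.

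\subsection{Proof strategy}

We construct a Schwartz field $W$ whose gradient at the origin is a matrix $A$ with elliptical streamlines. It is chosen so that $W$ is also the final state of an exponentially growing wave packet on the linear flow $Az$. Hence the field $N_n^{\beta-1}W(N_nx)$ can amplify a tiny seed into $N_{n+1}^{\beta-1}W(N_{n+1}x)$. The wave vectors move periodically, so the packet stays in its shell. The amplification rate $N_n^\beta$ beats viscosity if $\beta>2\alpha b$, and the new packet has much less energy than the old one if $\beta<5/2$. These conditions are compatible exactly when $\alpha<5/(4b)$.

A smooth force can only supply seeds smaller than every power of $1/N_n$. The amplification thus lasts long enough for polynomially small errors to destroy the shell $n$ through its own instabilities. We solve for the rapidly growing components backward from the final time, so that they too are seeded by the force. A finite iteration then reduces the residual below any prescribed power of $1/N_n$.

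For regularity, a gap in the support of $m$ prevents low frequencies from creating high ones. They can only amplify what is present. The energy inequality bounds the total amplification, and without a force viscosity has already removed more than that amount.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} records the local theory, and Section~\ref{sec:linear} contains the linear analysis. Blow-up and regularity on super-exponential shells are proved in Sections~\ref{sec:blowup} and~\ref{sec:regularity}. Section~\ref{sec:geometric} proves Theorem~\ref{thm:geometric} and compares the two settings.

\section{Preliminaries and Solution Theory}\label{sec:prelim}

\subsection{Local existence and continuation}

\begin{proposition}[Local theory]\label{prop:local}
 Let $m$ be real, even and measurable, with $|m|\leq1$. For a smooth datum and a smooth force, each of \eqref{eq:model} and \eqref{eq:geometric} has a unique maximal solution $u\in C^\infty([0,T_{\max});H^\infty)$. If $T_{\max}<\infty$, then
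 \begin{equation}\label{eq:energy}
  \sup_{t<T_{\max}}\|u(t)\|_{L^2}^2+\int_0^{T_{\max}}\|u\|_{\dot H^\alpha}^2\dd t<\infty.
 \end{equation}
 In that case $\|\nabla Mu\|_{L^\infty}$ is unbounded for \eqref{eq:model}, and $\|u\|_{H^3}$ is unbounded for \eqref{eq:geometric}.
\end{proposition}

\begin{proof}
 The operator $M$ is self-adjoint and commutes with derivatives. Thus the nonlinear term in the $H^k$ energy estimate for \eqref{eq:model} is the usual one for the field $Mu$. It vanishes for $k=0$, which gives \eqref{eq:energy}. For $k\geq3$,
 \[
  \frac{\mathrm d}{\mathrm dt}\|u\|_{H^k}\leq C_k\|\nabla Mu\|_{L^\infty}\|u\|_{H^k}+\|f\|_{H^k}.
 \]
 Existence, uniqueness and continuation follow by the standard energy method \cite[Chapter~3]{MB}. For \eqref{eq:geometric}, the quadratic map $\cC$ is locally Lipschitz on $H^3$ and satisfies $\|\cC(u)\|_{H^k}\leq C_k\|u\|_{H^3}\|u\|_{H^k}$. Duhamel's formula and the contraction principle give the maximal solution, also when $\nu=0$. The cancellation $\langle\cC(u),u\rangle=0$ gives \eqref{eq:energy}.
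\end{proof}

\subsection{Notation and weighted norms}

Set
\[
 Q(u,v):=\PP\Div(u\otimes v+v\otimes u)=\PP(u\cdot\nabla v+v\cdot\nabla u),
\]
and write the left-hand side of \eqref{eq:model} as
\[
 \cE(u):=\partial_tu+\cD(u),\qquad \cD(u):=\nu(-\Delta)^\alpha u+\tfrac12MQ(Mu,Mu).
\]
These operators preserve oddness, meaning $u(-x)=-u(x)$. For the multiplier \eqref{eq:shells}, the operator $\cE$ also preserves the class of fields with spectrum in
\[
 \Sigma_n:=\bigcup_{j\leq n}\{N_j\leq|\xi|\leq2N_j\},
\]
because $4N_n<N_{n+1}$.

For an integer $\ell\geq0$ and $N\geq1$, let $|g|_{\ell,N}:=\|\langle\cdot/N\rangle^\ell g\|_{L^2}$. This is equivalent to $\sum_{k\leq\ell}N^{-k}\|\nabla^k\widehat g\|_{L^2}$. Suppose that a symbol $a$ is smooth near the spectrum of $g$ and satisfies $|\nabla^ka|\leq C_kRN^k$ there. The Leibniz rule gives
\begin{equation}\label{eq:multiplier}
 |a(D)g|_{\ell,N}\leq C_\ell R\,|g|_{\ell,N}.
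\end{equation}
If these symbol bounds hold everywhere and $a$ is supported in $\{|\xi|\leq2\}$, then also
\begin{equation}\label{eq:multiplier-L1}
 |a(D)g|_{\ell,N}\leq C_\ell R\,\|\langle\cdot/N\rangle^\ell g\|_{L^1}.
\end{equation}
The symbol bounds hold whenever $|\nabla^ka|\leq C_kR|\xi|^{-k}$ and only frequencies $|\xi|\geq1/N$ occur. This will be the case in every application.

\section{Elliptical Instability and Backward Solvability}\label{sec:linear}

This section constructs the profile $W$ and inverts the two linear operators needed for the cascade. Nothing here depends on $\alpha$, $\nu$ or the shell sequence.

\subsection{Plane waves on an elliptical flow}

For $E>1$, let
\[
 A:=\begin{pmatrix}0&-E&0\\E^{-1}&0&0\\0&0&0\end{pmatrix},\qquad
 \xi(\tau,\eta):=e^{-\tau A^{T}}\eta .
\]
The matrix $e^{-\tau A^T}$ is $2\pi$-periodic in $\tau$ and has norm at most $E$. Consider
\begin{equation}\label{eq:high-linear}
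 \partial_\tau w+Q(Az,w)=g,\qquad z\in\R^3.
\end{equation}
In terms of $a(\tau,\eta)=\widehat w(\tau,\xi(\tau,\eta))\in\xi^\perp$, this is the ordinary differential equation
\begin{equation}\label{eq:kelvin}
 a'=-Aa+\frac{2(\xi\cdot Aa)}{|\xi|^2}\,\xi+\widehat g(\tau,\xi).
\end{equation}
Let $\Pi(\eta):\eta^\perp\to\eta^\perp$ be the time-$2\pi$ map of the homogeneous equation. It is the restriction of a real matrix that is homogeneous of degree zero and real-analytic in $\eta\in\R^3\setminus\{0\}$.

The next lemma is classical \cite{Bayly,Waleffe}. We include a proof because we need both the unstable and the stable directions.

\begin{lemma}[Unstable and stable directions]\label{lem:floquet}
 Let $E>1$ be sufficiently close to $1$. There is $\eta_0$ with $|\eta_0|=3/2$ such that $\Pi(\eta_0)$ has one eigenvalue in $(0,1)$ and one in $(1,\infty)$. There is also a non-empty open set of $\eta$ on which $\Pi(\eta)$ has no real eigenvalue.
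\end{lemma}

\begin{proof}
 Put $\mu=E^2-1$ and $\eta=(\sin\vartheta,0,\cos\vartheta)$, with $\vartheta$ in a compact subset of $(0,\pi/2)$. Then
 \[
  \xi=(\sin\vartheta\cos\tau,\;E\sin\vartheta\sin\tau,\;\cos\vartheta),\qquad
  q:=\xi_1^2+\xi_2^2=\sin^2\vartheta\,(1+\mu\sin^2\tau).
 \]
 We use the periodic coordinates $\zeta=\xi_1a_2-\xi_2a_1$ and $p=|\xi|^2a_3/q$ on the real plane $\xi^\perp$. From $\xi\cdot a=0$ we obtain
 \[
  q\,(\xi\cdot Aa)=\tfrac12q'a_3\cos\vartheta-E\zeta\sin^2\vartheta .
 \]
 The homogeneous equation \eqref{eq:kelvin} therefore becomes
 \[
  \zeta'=c_1p,\quad p'=-c_2\zeta,\qquad
  c_1=\frac{(E+E^{-1})\,q\cos\vartheta}{q+\cos^2\vartheta},\quad
  c_2=\frac{2E\sin^2\vartheta\cos\vartheta}{q^2}.
 \]
 Set $\omega=\sqrt{c_1c_2}$, $h=\frac14\log(c_1/c_2)$ and $Z=e^{-h}\zeta+ie^hp$. Then $Z'=-i\omega Z-h'\overline Z$, where
 \[
  \omega=2\cos\vartheta+O(\mu),\qquad
  h'=\frac\mu4(3-\sin^2\vartheta)\sin2\tau+O(\mu^2).
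 \]

 If $\cos\vartheta=1/8$, the period map is within $O(\mu)$ of a rotation through a right angle. It has no real eigenvalue, and this property is open in $\eta$.

 By the intermediate value theorem, we can instead choose $\vartheta=\pi/3+O(\mu)$ so that $\Omega(\tau):=\int_0^\tau\omega$ satisfies $\Omega(2\pi)=2\pi$. Then $\Omega(\tau)=\tau+O(\mu)$, and $\widetilde Z=e^{i\Omega}Z$ solves $\widetilde Z'=-h'e^{2i\Omega}\overline{\widetilde Z}$. Hence
 \[
  Z(2\pi)=Z(0)-\frac{9\pi\mu}{16}\,i\,\overline{Z(0)}+O(\mu^2)|Z(0)|.
 \]
 The real-linear map $Z\mapsto i\overline Z$ has eigenvalues $\pm1$. Thus $\Pi(\eta)$ has real eigenvalues $1\pm9\pi\mu/16+O(\mu^2)$, and we take $\eta_0=3\eta/2$.
\end{proof}

Fix such an $E\leq11/10$. Choose $0<\rho\leq1/100$ so small that, for $\eta$ near $\overline B(\eta_0,2\rho)$, the homogeneous equation \eqref{eq:kelvin} has Floquet solutions
\[
 e^{\sigma_\pm(\eta)\tau}p_\pm(\tau,\eta),\qquad \sigma_-(\eta)<0<\sigma_+(\eta).
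\]
Here $\sigma_\pm$ are smooth, and $p_\pm$ is a real, smooth, $2\pi$-periodic basis of $\xi(\tau,\eta)^\perp$. For $\rho\leq r\leq2\rho$, let
\[
 \Gamma_r(\tau):=e^{-\tau A^T}\bigl(\overline B(\eta_0,r)\cup\overline B(-\eta_0,r)\bigr).
\]
Our choices ensure that
\begin{equation}\label{eq:patches}
 \Gamma_r(\tau)\subset\{\tfrac54<|\xi|<\tfrac74\},\qquad
 \Gamma_r(\tau)+\Gamma_r(\tau)\subset\{|\xi|<1\}\cup\{2<|\xi|<4\}.
\end{equation}

\subsection{A self-reproducing wave packet}

For real $\theta\in C_c^\infty(B(\eta_0,\rho))$, the odd Schwartz field
\begin{equation}\label{eq:packet}
 w(\tau,z)=\int\theta(\eta)\,e^{\sigma_+(\eta)\tau}\,p_+(\tau,\eta)\sin\bigl(\xi(\tau,\eta)\cdot z\bigr)\dd\eta
\end{equation}
solves \eqref{eq:high-linear} with $g=0$ and has spectrum in $\Gamma_\rho(\tau)$. We use the convention $(\nabla w)_{ij}=\partial_jw_i$.

\begin{lemma}[Prescribing the final gradient]\label{lem:span}
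 For each real trace-free matrix $B$, there is a packet $w^B$ of the form \eqref{eq:packet}, depending linearly on $B$, with $\nabla w^B(0,0)=B$.
\end{lemma}

\begin{proof}
 We have $\nabla w(0,0)=\int\theta(\eta)\,p_+(0,\eta)\otimes\eta\dd\eta$. It suffices to show that a matrix $C$ orthogonal to all these gradients is a multiple of the identity.

 Such a matrix satisfies $p_+(0,\eta)\cdot C\eta=0$ on $B(\eta_0,\rho)$. Since also $p_+(0,\eta)\cdot\eta=0$, the vector $\eta\times C\eta$ is a multiple of the eigenvector $p_+(0,\eta)$. Therefore
 \[
  \bigl(\Pi(\eta)(\eta\times C\eta)\bigr)\times(\eta\times C\eta)=0
 \]
 on this ball. By analyticity the identity holds for every $\eta\neq0$. On the open set where $\Pi(\eta)$ has no real eigenvalue, it forces $\eta\times C\eta=0$. This polynomial then vanishes identically. Every non-zero vector is an eigenvector of $C$, so $C$ is scalar.
\end{proof}

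We define the profile by
\begin{equation}\label{eq:W}
 W:=w^A(0,\cdot),\qquad\text{so that}\qquad W(0)=0,\quad\nabla W(0)=A.
\end{equation}

\subsection{Right inverses on the negative half-line}

Perturbations of $W$ within its own shell are governed by
\[
 Lv:=\varphi(|D|)\,Q\bigl(W,\varphi(|D|)v\bigr),
\]
acting on odd $L^2$ fields. In Fourier variables, $L$ has a smooth, compactly supported integral kernel. It is therefore compact, and it maps $L^2$ continuously into $\cS$. It has at most countably many eigenvalues, so we can fix
\[
 0<\gamma<\tfrac12\min_{\overline B(\eta_0,2\rho)}\sigma_+
\]
such that the line $\{\operatorname{Re}\lambda=\gamma\}$ lies in the resolvent set of $-L$. No stability of $W$ is assumed.

For functions of $\tau\leq0$, put
\[
 \|g\|_{\ell,N}:=\sup_{\tau\leq0}e^{-\gamma\tau}|g(\tau)|_{\ell,N}.
\]
Derivatives of $e^{\sigma_+(\eta)\tau}$ in $\eta$ produce only powers of $\tau$. Hence $\|w^B\|_{\ell,1}\leq C_\ell|B|$.

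\begin{lemma}[Backward solvability]\label{lem:inverse}
 Let $g\in C((-\infty,0];\cS)$ be odd, with $\|g\|_{\ell,1}<\infty$ for every $\ell$. There are linear operators $\cI_1,\cI_2$, with values in the odd fields of $C^1((-\infty,0];\cS)$, such that the following hold.
 \begin{enumerate}
 \item Suppose that $g(\tau)$ has spectrum in a fixed compact set containing $\{1\leq|\xi|\leq2\}$. Then $v=\cI_1g$ has spectrum in the same set, and
 \[
  \partial_\tau v+Lv=g,\qquad \|v\|_{\ell,N}\leq C_\ell\|g\|_{\ell,N}\quad\text{uniformly in }N\geq1.
 \]
 \item Suppose that $g(\tau)$ has spectrum in $\Gamma_r(\tau)$, where $\rho\leq r\leq2\rho$. Then so does $w=\cI_2g$. Moreover, $w$ solves \eqref{eq:high-linear}, and
 \[
  \nabla w(0,0)=0,\qquad \|w\|_{\ell,1}\leq C_\ell\|g\|_{\ell,1}.
 \]
 \end{enumerate}
\end{lemma}

\begin{proof}
 For (1), let $P_-$ and $P_+$ be the Riesz projections of $-L$ for the half-planes $\operatorname{Re}\lambda<\gamma$ and $\operatorname{Re}\lambda>\gamma$. They preserve real fields. Define
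 \[
  v(\tau)=\int_{-\infty}^\tau e^{-(\tau-\tau')L}P_-g(\tau')\dd\tau'
   -\int_\tau^0e^{-(\tau-\tau')L}P_+g(\tau')\dd\tau'.
 \]
 For some $\gamma'>0$, both kernels are bounded on $L^2$ by $Ce^{\gamma(\tau-\tau')-\gamma'|\tau-\tau'|}$. This gives the equation and the estimate for $\ell=0$. The identity $v(\tau)=\int_{-\infty}^\tau(g-Lv)$ and the bound $|Lv|_{\ell,N}\leq C_\ell\|v\|_{L^2}$ give the remaining assertions.

 For (2), write $\widehat g(\tau,\xi(\tau,\eta))=g_+p_++g_-p_-$ for $\eta$ near $\eta_0$. A solution of \eqref{eq:kelvin} is $a_+p_++a_-p_-$, where
 \[
  a_+=-\int_\tau^0e^{\sigma_+(\eta)(\tau-\tau')}g_+\dd\tau',\qquad
  a_-=\int_{-\infty}^\tau e^{\sigma_-(\eta)(\tau-\tau')}g_-\dd\tau'.
 \]
 These formulas preserve the support in $\eta$. The kernels and their $\eta$-derivatives of order at most $\ell$ are bounded by $C_\ell e^{\gamma(\tau-\tau')-\gamma|\tau-\tau'|/2}$. The periodic changes of basis and variables are uniformly bounded on $H^\ell$. Extending oddly in $\eta$, we obtain a real odd solution $\widetilde w$ with the required estimate.

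 The matrix $B=\nabla\widetilde w(0,0)$ is trace-free, and $|B|\leq C\|g\|_{0,1}$ by Bernstein's inequality. We set $\cI_2g=\widetilde w-w^B$.
\end{proof}

\section{Finite-Time Blow-up for Super-Exponential Shells}\label{sec:blowup}

\subsection{The blow-up theorem and the inductive step}

Throughout this section, $m$ is given by \eqref{eq:shells} and $0<\alpha<5/(4b)$. Fix
\begin{equation}\label{eq:beta}
 \max\{1,2\alpha b\}<\beta<\tfrac52 .
\end{equation}

\begin{theorem}[Blow-up from rest]\label{thm:blowup}
 There is a Schwartz force for which the solution of \eqref{eq:model} with $u^0=0$ has $T_{\max}=1$. With $t_n:=2N_n^{-\beta}\log^2N_n$, it satisfies, for all large $n$ and each $s\geq0$,
 \[
  \|u(1-t_n)\|_{L^\infty}\gtrsim N_n^{\beta-1},\qquad
  \|u(1-t_n)\|_{H^s}\gtrsim N_n^{s+\beta-5/2}.
 \]
\end{theorem}

Since $\beta$ may be close to $5/2$, the solution can be made unbounded in any prescribed $H^s$ with $s>0$.

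During the construction we place the singularity at $t=0$. For a small $c>0$, define
\[
 \varepsilon_n:=\frac{N_n}{N_{n+1}},\qquad T_n:=\log^2N_n,\qquad
 \delta_n:=N_n^{-c},\qquad \kappa_n:=\delta_{n+1}^2 .
\]
We fix $c$ so that
\begin{equation}\label{eq:small}
 \max\bigl\{\varepsilon_{n-1},\ \varepsilon_n,\ \varepsilon_n^{\beta-1},\ \varepsilon_n^{5/2-\beta},\ N_n^{2\alpha b-\beta}\bigr\}\leq\kappa_{n+1}.
\end{equation}
This is possible because, by \eqref{eq:beta}, each entry on the left is a fixed negative power of $N_n$. Note that $\kappa_{n+1}\leq\kappa_n\leq\delta_n$.

\begin{definition}\label{def:admissible}
 An odd field $U\in C^1((-\infty,0];\cS)$ with spectrum in $\Sigma_n$ is \emph{$n$-admissible} if
 \[
  V(\tau,y):=N_n^{1-\beta}(MU)(N_n^{-\beta}\tau,N_n^{-1}y)-W(y)
 \]
 satisfies
 \begin{equation}\label{eq:admissible}
  \|V(\tau)\|_{L^\infty}\leq\delta_n,\qquad|\nabla V(\tau,0)|\leq\kappa_n,\qquad -2T_n\leq\tau\leq0.
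 \end{equation}
\end{definition}

The interval in \eqref{eq:admissible} corresponds to $-t_n\leq t\leq0$. The stronger bound at the origin will keep errors from accumulating along the cascade.

\begin{proposition}[Adding one shell]\label{prop:step}
 For each integer $J\geq3/c$ there is $n(J)$ with the following property. If $n\geq n(J)$ and $U$ is $n$-admissible, there are an $(n+1)$-admissible field $U^+$ and a force $F\in C_c^\infty(\R;\cS)$ such that
 \[
  \cE(U^+)=\cE(U)+F\quad\text{for }t\leq0,\qquad U^+=U\quad\text{for }t\leq-t_n .
 \]
 The force is supported in $-t_n\leq t\leq1$, has spectrum in $\Sigma_{n+1}$, and satisfies
 \begin{equation}\label{eq:force-bound}
  \sup_t|\partial_t^jF(t)|_{J,1}\leq C_jN_{n+1}^{3j}N_n^{3-cJ},\qquad j\geq0,
 \end{equation}
 where $C_j$ depends only on $j$.
\end{proposition}

\subsection{The rescaled system}

Fix an $n$-admissible $U$ and omit the index $n$ from $N,\varepsilon,T,\delta,\kappa$. Constants below are independent of $n$ and $U$. For $\tau<-2T$, redefine $V(\tau)$ to be $V(-2T)$, so that \eqref{eq:admissible} holds for all $\tau\leq0$. We use the variables
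\[
 \tau=N^\beta t,\qquad y=Nx,\qquad z=y/\varepsilon=N_{n+1}x .
\]
In the variable $y$, let
\[
 M^\flat:=\sum_{j\leq n}\varphi(N|D|/N_j),\qquad M^-:=M^\flat-\varphi(|D|).
\]

We look for an increment of the form
\begin{equation}\label{eq:ansatz}
 Z(t,x)=N^{\beta-1}\bigl(\kappa v(\tau,y)+w^\varepsilon(\tau,y)\bigr),\qquad
 w^\varepsilon(\tau,y):=\varepsilon^{1-\beta}w(\tau,y/\varepsilon).
\end{equation}
We call a pair of odd fields $X=(v,w)$ \emph{localized} if $v$ has spectrum in $N^{-1}\Sigma_n$ and $w(\tau)$ has spectrum in $\Gamma_r(\tau)$ for some $r\leq2\rho-4\varepsilon$. Its norm is
\[
 \|X\|_\ell:=\|v\|_{\ell,N}+\|w\|_{\ell,1}.
\]

For a localized pair, the outer multiplier in $\cD(U+Z)$ acts as follows. A product of two low-frequency fields has $y$-frequencies at most $4<1/\varepsilon$, so the multiplier reduces to $M^\flat$. The same holds for $w^\varepsilon\otimes w^\varepsilon$, since by \eqref{eq:patches} its spectrum misses every shell of index at least $n+1$. A mixed product has $z$-frequencies in $\Gamma_{r+4\varepsilon}(\tau)$, where the multiplier equals $1$. Consequently, for $-2T\leq\tau\leq0$,
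\begin{equation}\label{eq:residual}
 \begin{split}
 N^{1-2\beta}\bigl(\cE(U+Z)-\cE(U)\bigr)
 ={}&\kappa\bigl(\partial_\tau v+Lv-\cF(X)\bigr)(y)\\
 &+\varepsilon^{1-\beta}\bigl(\partial_\tau w+Q(Az,w)-\cG(X)\bigr)(z),
 \end{split}
\end{equation}
where
\begin{align*}
 \cF(X)&:=Lv-M^\flat Q\bigl(W+V+\tfrac\kappa2M^\flat v,\,M^\flat v\bigr)
   -\frac1{2\kappa}M^\flat Q(w^\varepsilon,w^\varepsilon)-\nu N^{2\alpha-\beta}(-\Delta)^\alpha v,\\
 \cG(X)&:=-Q(H,w)-\nu N^{2\alpha b-\beta}(-\Delta)^\alpha w,\\
 H(\tau,z)&:=\varepsilon^{-1}(W+V+\kappa M^\flat v)(\tau,\varepsilon z)-Az .
\end{align*}
Both $\cF$ and $\cG$ vanish at $X=0$. They are odd, with spectra in $N^{-1}\Sigma_n$ and $\Gamma_{r+4\varepsilon}(\tau)$ respectively.

\begin{lemma}[Smallness of the coupling]\label{lem:coupling}
 For localized pairs $X,X'$, put
 \[
  D_\ell:=\bigl(1+\|X\|_{\ell+2}+\|X'\|_{\ell+2}\bigr)\|X-X'\|_{\ell+2}.
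 \]
 Then
 \[
  \|\cF(X)-\cF(X')\|_{\ell,N}\leq C_\ell\,\delta D_\ell,\qquad
  \|\cG(X)-\cG(X')\|_{\ell,1}\leq C_\ell\,\kappa D_\ell .
 \]
\end{lemma}

\begin{proof}
 Each map is a sum of linear and bilinear terms. Since $e^{2\gamma\tau}\leq e^{\gamma\tau}$, it suffices to bound these terms at a fixed time. We use \eqref{eq:multiplier} and \eqref{eq:small} throughout.

 First,
 \[
  Lv-M^\flat Q(W,M^\flat v)=-M^-Q(W,M^\flat v)-\varphi(|D|)Q(W,M^-v).
 \]
 The symbol of $M^-$ is supported in $\{|\xi|\leq2\varepsilon_{n-1}\}$. Thus $M^-\PP\Div$ has norm $O(\varepsilon_{n-1})$, and $\|M^-v\|_{L^\infty}\lesssim\varepsilon_{n-1}^{3/2}\|v\|_{L^2}$. As $W\in\cS$, both terms are bounded by $C_\ell\kappa|v|_{\ell,N}$.

 The operator $M^\flat\PP\Div$ is uniformly bounded. The term containing $V$ is therefore at most $C_\ell\delta|v|_{\ell,N}$. By Bernstein's inequality, the bilinear term in $v$ has norm $O(\kappa)$. The same is true of the viscous terms in $\cF$ and $\cG$. For the stress term, \eqref{eq:multiplier-L1} and $\langle y/N\rangle\leq\langle z\rangle$ give
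 \[
  \kappa^{-1}\bigl|M^\flat Q(w_1^\varepsilon,w_2^\varepsilon)\bigr|_{\ell,N}
  \leq C_\ell\,\kappa^{-1}\varepsilon^{5-2\beta}|w_1|_{\ell,1}|w_2|_{0,1}
  \leq C_\ell\,\kappa\,|w_1|_{\ell,1}|w_2|_{0,1}.
 \]

 It remains to treat $Q(H,w)$. The field $W+V$ is bounded and has spectrum in $\{|\xi|\leq2\}$, so its second derivatives are bounded. By \eqref{eq:W} and \eqref{eq:admissible},
 \[
  |\nabla(W+V)(\tau,\varepsilon z)-A|\leq\kappa+C\varepsilon|z|.
 \]
 The part of $\nabla H$ that is linear in $v$ is bounded by $C\kappa\|v\|_{L^2}$. Both parts of $H$ vanish at $z=0$ by oddness. Hence
 \[
  |H|+|\nabla H|\leq C\kappa\langle z\rangle^2(1+\|v\|_{L^2}).
 \]
 The operators $\PP$ and $\nabla$ are bounded in the weighted norms on fields with spectrum in $\Gamma_{2\rho}(\tau)$. The estimate for $\cG$ follows.
\end{proof}

\subsection{Proof of the inductive step}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
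 We fix $J$ and take $n$ large in terms of $J$.

 \smallskip
 \emph{Step 1: a finite iteration.} Write $\cN=(\cF,\cG)$, $\cI=(\cI_1,\cI_2)$ and $\mathcal L(v,w)=(Lv,Q(Az,w))$. Define
 \[
  X_0:=(0,w^A),\qquad X_{i+1}:=X_0+\cI\cN(X_i),\qquad 0\leq i<J,
 \]
 and write $X_i=(v_i,w_i)$. The spectrum of $w_i(\tau)$ lies in $\Gamma_{\rho+4i\varepsilon}(\tau)$. All these pairs are therefore localized once $4(J+1)\varepsilon\leq\rho$. Lemmas~\ref{lem:inverse} and~\ref{lem:coupling} give, by induction on $i$ and for all $\ell$ at once,
 \begin{equation}\label{eq:iteration}
  \|X_i\|_\ell\leq C_{i,\ell},\qquad \|X_i-X_{i-1}\|_\ell\leq C_{i,\ell}\,\delta^i .
 \end{equation}
 Since $(\partial_\tau+\mathcal L)X_J=\cN(X_{J-1})$, we obtain
 \[
  \|(\partial_\tau+\mathcal L)X_J-\cN(X_J)\|_J\leq C_J\delta^{J+1}.
 \]

 We also have $w_J=w^A+\cI_2\cG(X_{J-1})$. The estimate for $\cG$, the normalization of $\cI_2$, the equation for $w_J$ and Bernstein's inequality imply
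 \begin{equation}\label{eq:final-packet}
  \|w_J(0)-W\|_{L^\infty}\leq C_J\kappa,\qquad
  \nabla w_J(0,0)=A,\qquad
  \|\partial_\tau w_J\|_{W^{1,\infty}}\leq C_J .
 \end{equation}

 \smallskip
 \emph{Step 2: cutting off the seed.} Let $0\leq\chi\leq1$ be smooth, equal to $1$ on $[-1,0]$ and to $0$ on $(-\infty,-2]$. Define $Z$ by \eqref{eq:ansatz} with the pair $\chi(\tau/T)X_J$. The cutoff changes the residual only where $\tau\leq-T$. There, all terms are bounded by $C_Je^{-\gamma T}$ in the spatial norms of order $J$, and $e^{-\gamma T}\leq\delta^{J+1}$ for large $n$.

 Put $U'=U+Z$ and $R=\cE(U')-\cE(U)$. Then $R\in C((-\infty,0];\cS)$ is odd, has spectrum in $\Sigma_{n+1}$, and vanishes for $t\leq-t_n$. Changing variables in \eqref{eq:residual}, we find
 \begin{equation}\label{eq:R}
  \sup_t|R(t)|_{J,1}\leq C_JN^{2\beta-5/2}\delta^{J+1}\leq\tfrac12N^{3-cJ}\leq\tfrac12 .
 \end{equation}

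 \smallskip
 \emph{Step 3: smoothing the force in time.} Let $h=N_{n+1}^{-3}$. Rescale a fixed smooth probability density to a density $\varrho$ supported in $(0,h)$, and put $k(t)=\mathbf 1_{t\geq0}\int_t^\infty\varrho$. Then $0\leq k\leq1$, $\|k\|_{L^1}\leq h$, and $\partial_t(k*G)=G-\varrho*G$. We solve
 \begin{equation}\label{eq:fixed}
  G=R+\cD(U'-k*G)-\cD(U')
 \end{equation}
 among continuous odd fields on $t\leq0$ that have spectrum in $\Sigma_{n+1}$ and vanish for $t\leq-t_n$.

 On $[-t_n,0]$, the bounds \eqref{eq:admissible} and \eqref{eq:iteration} give $\|MU'\|_{L^\infty}\leq C_JN_{n+1}^{3/2}$. If $Y,Y'$ have spectrum in $\Sigma_{n+1}$ and $L^2$ norm at most $1$, Bernstein's inequality and \eqref{eq:multiplier} therefore yield
 \[
  |\cD(U'+Y)-\cD(U'+Y')|_{\ell,1}\leq C_{J,\ell}N_{n+1}^{5/2}|Y-Y'|_{\ell,1}.
 \]
 For large $n$, the right-hand side of \eqref{eq:fixed} is thus a contraction, with constant $1/2$, on the unit ball of the norm $\sup_t|\cdot|_{J,1}$. By \eqref{eq:R}, its fixed point satisfies $\sup_t|G|_{J,1}\leq N^{3-cJ}$. The equation is of Volterra type, so the iterates starting from $0$ converge in the weighted norm of every order. Hence $G$ is continuous with values in $\cS$.

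 Extend $G$ by zero to $t>0$, and set
 \[
  Y:=-k*G,\qquad U^+:=U'+Y,\qquad F:=\varrho*G .
 \]
 For $t\leq0$, equation \eqref{eq:fixed} gives
 \[
  \cE(U^+)-\cE(U)=R-(G-F)+(G-R)=F.
 \]
 The support properties and \eqref{eq:force-bound} follow from the definition of $F$.

 \smallskip
 \emph{Step 4: admissibility at the next shell.} Let $-t_{n+1}\leq t\leq0$. Then $|\tau|\leq2T_{n+1}\varepsilon^\beta$, so the cutoff equals $1$. The error $V^+$ that Definition~\ref{def:admissible} associates with $U^+$ is
 \[
  \varepsilon^{\beta-1}(W+V+\kappa M^\flat v_J)(\tau,\varepsilon z)
  +\bigl(w_J(\tau,z)-W(z)\bigr)
  +N_{n+1}^{1-\beta}(MY)(t,z/N_{n+1}).
 \]
 The first term is bounded by $C_J\varepsilon^{\beta-1}$ and its gradient by $C_J\varepsilon^\beta$. Since $\|Y\|_{L^2}\leq h$, the third term is bounded in $W^{1,\infty}$ by $CN_{n+1}^{-\beta-1/2}\leq C\varepsilon^\beta$. We estimate the second term by \eqref{eq:final-packet}. With \eqref{eq:small}, this gives, for large $n$,
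 \begin{align*}
  |\nabla V^+(\cdot,0)|&\leq C_JT_{n+1}\varepsilon^\beta
   \leq\bigl(C_JT_{n+1}\varepsilon^{\beta-1}\bigr)\kappa_{n+1}\leq\kappa_{n+1},\\
  \|V^+\|_{L^\infty}&\leq C_J\kappa_n=C_J\delta_{n+1}^2\leq\delta_{n+1}.
 \end{align*}
 Thus $U^+$ is $(n+1)$-admissible.
\end{proof}

\subsection{Proof of the blow-up theorem}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
 Choose a large $n_0$ and integers $J_n\geq3/c$, for $n\geq n_0$, such that $n\geq n(J_n)$ and $J_n\to\infty$. We may assume that $t_n$ decreases for $n\geq n_0$ and that $t_{n_0}<1/4$. Take $\chi_0\in C_c^\infty(-1/2,1/2)$ equal to $1$ on $[-1/4,0]$, and set
 \[
  U_{n_0}(t,x):=\chi_0(t)N_{n_0}^{\beta-1}W(N_{n_0}x),\qquad F_*:=\cE(U_{n_0}).
 \]
 This field is $n_0$-admissible with $V=0$. Proposition~\ref{prop:step} successively produces $n$-admissible fields $U_n$ and forces $F_n$, with $\cE(U_{n+1})=\cE(U_n)+F_n$ for $t\leq0$.

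 Fix $j$, $k$ and $\ell$. Once $J_n\geq\ell$, the bounds \eqref{eq:force-bound} and \eqref{eq:multiplier} give
 \[
  \sup_t|\partial_t^j\nabla^kF_n|_{\ell,1}\leq C_{j,k,\ell}\,N_n^{b(3j+k)+3-cJ_n}.
 \]
 This is summable in $n$. Hence $f:=F_*+\sum_nF_n$ belongs to $C_c^\infty((-1,\infty);\cS)$.

 Define $u=U_n$ on $(-\infty,-t_n]$. The definitions are consistent, and $\cE(u)=f$ for $t<0$. Moreover, $u=0$ for $t\leq-1/2$. On compact subintervals of $t<0$ the spectrum of $u$ is bounded, so the equation shows that $u$ is smooth in time.

 Since $M$ fixes $W(N_n\cdot)$, admissibility at $t=-t_n$ gives
 \[
  \langle u(-t_n),W(N_n\cdot)\rangle=\langle Mu(-t_n),W(N_n\cdot)\rangle
  =N_n^{\beta-4}\bigl(\|W\|_{L^2}^2+O(\delta_n)\bigr).
 \]
 The lower bounds follow by duality, because $\|W(N_n\cdot)\|_{L^1}\lesssim N_n^{-3}$ and $\|W(N_n\cdot)\|_{H^{-s}}\lesssim N_n^{-s-3/2}$. Translating time by $1$ and using uniqueness completes the proof.
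\end{proof}

\begin{remark}[Sharp cutoffs]
 If $\varphi=\mathbf 1_{[1,2]}$, then on the range of $M$ equation \eqref{eq:model} is the Galerkin projection of the fractional Navier--Stokes equations onto the shells. The proof applies if $v$, $R$ and $G$ are measured in unweighted $L^2$. Indeed, $L$ is still a Hilbert--Schmidt operator, and $w$ only meets the region where $\varphi=1$. One obtains a force in $C_c^\infty((0,\infty);H^\infty)$. The next section does not use the smoothness of $\varphi$ at all.
\end{remark}

\section{Global Regularity for Super-Exponential Shells}\label{sec:regularity}

\subsection{The regularity theorem}

\begin{theorem}[Global regularity]\label{thm:regularity}
 Consider \eqref{eq:model}--\eqref{eq:shells} with a smooth datum and a smooth force. The solution is globally smooth in each of the following cases.
 \begin{enumerate}
 \item $\alpha\geq5/(4b)$.
 \item $5/(4b+2)\leq\alpha<5/(4b)$, and for each $T<\infty$ there is $a>0$ such that
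 \[
  e^{a|D|^q}f\in L^1(0,T;H^3),\qquad q:=\frac{5-2\alpha}b-2\alpha>0 .
 \]
 \end{enumerate}
\end{theorem}

\subsection{Energy estimates across a gap}

In this subsection, $m$ is any multiplier allowed in Proposition~\ref{prop:local}. A \emph{gap} is a pair $(K,K')$ with $K'\geq2K$ such that $m=0$ on $\{K<|\xi|<K'\}$. Given a gap, we write
\[
 u^-=\mathbf 1_{|D|\leq K}u,\qquad u^+=\mathbf 1_{|D|\geq K'}u,\qquad f^+=\mathbf 1_{|D|\geq K'}f,
\]
and put $S(t)=\|\nabla Mu^-\|_{L^\infty}$ and $Y(t)=\|u^+\|_{H^3}$.

\begin{lemma}[No creation across a gap]\label{lem:gap}
 There is an absolute constant $C_0$ such that, almost everywhere on $[0,T_{\max})$,
 \begin{align}
  \tfrac12\tfrac{\mathrm d}{\mathrm dt}\|u^+\|_{L^2}^2&\leq S\|u^+\|_{L^2}^2+\|f^+\|_{L^2}\|u^+\|_{L^2},\label{eq:gap-L2}\\
  Y'&\leq\bigl(C_0S+C_0Y-\nu K'^{2\alpha}\bigr)Y+\|f^+\|_{H^3}.\label{eq:gap-H3}
 \end{align}
 If $Y\leq1$ on $[0,T_{\max})$ for one gap, then $T_{\max}=\infty$.
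\end{lemma}

\begin{proof}
 Let $v=Mu^-$ and $w=Mu^+$, so that $Mu=v+w$. The spectrum of $v\cdot\nabla v$ lies in $\{|\xi|\leq2K\}$, so this term is orthogonal to every derivative of $w$. For a multi-index $k$, the nonlinear term in the energy estimate for $\partial^ku^+$ is therefore
 \[
  \langle\partial^k(v\cdot\nabla w+w\cdot\nabla v+w\cdot\nabla w),\partial^kw\rangle .
 \]
 For $k=0$ only the middle term remains, which proves \eqref{eq:gap-L2}.

 For $|k|\leq3$, the top-order transport terms cancel. The remaining terms containing $v$ are bounded by $CSY^2$, because
 \[
  \|\nabla^{1+j}v\|_{L^\infty}\lesssim K^jS,\qquad K^j\|\nabla^{|k|-j}w\|_{L^2}\lesssim Y .
 \]
 The cubic term in $w$ is bounded by $CY^3$, and the dissipation is at least $\nu K'^{2\alpha}Y^2$. This proves \eqref{eq:gap-H3}.

 Finally, suppose that $T_{\max}<\infty$ and $Y\leq1$. Then $\nabla w$ is bounded by Sobolev embedding, and $\nabla v$ is bounded by Bernstein's inequality and \eqref{eq:energy}. This contradicts Proposition~\ref{prop:local}.
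\end{proof}

\begin{proposition}[Gap criterion]\label{prop:gap}
 Let $0<\alpha<5/2$. Suppose that $m$ has a sequence of gaps with $K\to\infty$ along which
 \[
  \Theta:=K^{5-2\alpha}K'^{-2\alpha}=O(K'^{2\alpha}).
 \]
 Suppose also that, for each $T<\infty$, there is $a>0$ such that $e^{a\Theta}\int_0^T\|f^+\|_{H^3}\dd t\to0$ along this sequence. Then the solution is globally smooth.
\end{proposition}

\begin{proof}
 Assume that $T:=T_{\max}<\infty$. We have $S\leq K^{5/2-\alpha}e_K$, where
 \[
  e_K(t):=CK^{\alpha-5/2}\int_{|\xi|\leq K}|\xi|\,|\widehat u(t,\xi)|\dd\xi\leq C\|u(t)\|_{\dot H^\alpha}.
 \]
 For each $t<T$, smoothness gives $e_K(t)\to0$. By \eqref{eq:energy} and dominated convergence, $\int_0^Te_K^2\to0$. Put $\mu=C_0S-\frac\nu2K'^{2\alpha}$. Young's inequality gives $\mu\leq C\Theta e_K^2$, and hence
 \[
  \int_0^T\max\{\mu,0\}\dd t=o(\Theta).
 \]
 On $[0,T/2]$, the quantity $S$ is bounded uniformly in $K$. Thus $\mu\leq-\frac\nu4K'^{2\alpha}$ there when $K$ is large.

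 For large $K$, and as long as $Y\leq1$, inequality \eqref{eq:gap-H3} gives $Y'\leq\mu Y+\|f^+\|_{H^3}$. Since $\Theta=O(K'^{2\alpha})$, the decay on $[0,T/2]$ outweighs all later growth, and $\int_0^t\mu\leq0$ for every $t<T$. By Gronwall's inequality,
 \[
  Y(t)\leq Y(0)+e^{o(\Theta)}\int_0^T\|f^+\|_{H^3}\dd t .
 \]
 The right-hand side tends to zero along the sequence of gaps. By continuity, $Y\leq1$ on $[0,T)$ for a sufficiently high gap. This contradicts Lemma~\ref{lem:gap}.
\end{proof}

\begin{remark}
 The gaps may be arbitrarily sparse. Taking $K'=2K$ shows that deleting any infinite sequence of octaves tending to infinity from the nonlinearity makes the unforced equation globally regular for $5/6\leq\alpha<5/4$. For $\alpha=1$ we have $\Theta=K/4$, so analytic forces are also allowed.
\end{remark}

\subsection{Global regularity and the critical endpoint}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
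 We use the gaps $(K,K')=(2N_n,N_{n+1})$. In case (2), $\Theta$ is a constant multiple of $N_{n+1}^q$. The inequality $q\leq2\alpha$ is equivalent to $\alpha\geq5/(4b+2)$, so Proposition~\ref{prop:gap} applies.

 In case (1), suppose that $T:=T_{\max}<\infty$. Bernstein's inequality and \eqref{eq:energy} give $S\lesssim N_n^{5/2}\leq N_{n+1}^{2\alpha}$. By \eqref{eq:gap-L2},
 \[
  \sup_{t<T}\|u^+(t)\|_{L^2}^2\lesssim\|u^+(0)\|_{L^2}^2
  +\int_0^T\bigl(\|u^+\|_{\dot H^\alpha}^2+\|f^+\|_{L^2}\bigr)\dd t .
 \]
 The right-hand side tends to zero as $n\to\infty$, by \eqref{eq:energy}. Applied to the preceding gap, this shows that the energy in the shell $n$ tends to zero uniformly in time. We can thus improve the bound on $S$ to
 \[
  \sup_{t<T}S(t)\lesssim N_{n-1}^{5/2}+o(N_n^{5/2})=o(N_{n+1}^{2\alpha}),
 \]
 also at the endpoint $\alpha=5/(4b)$. For large $n$, inequality \eqref{eq:gap-H3} now gives $Y'\leq\|f^+\|_{H^3}$ as long as $Y\leq1$. Since $Y(0)+\int_0^T\|f^+\|_{H^3}\to0$, we have $Y\leq1$ on $[0,T)$ for large $n$. This contradicts Lemma~\ref{lem:gap}.
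\end{proof}

\subsection{The sharp threshold under forcing}

Theorems~\ref{thm:blowup} and~\ref{thm:regularity} prove Theorem~\ref{thm:main}. In particular, $5/(4b)$ is the exact threshold under smooth forcing, and the endpoint is regular. If $\alpha=1$ and $1<b<5/4$, then
\[
 \frac5{4b+2}<1<\frac5{4b},\qquad q=\frac3b-2<1 .
\]
Analytic forces therefore satisfy the hypothesis of Theorem~\ref{thm:regularity}(2), and Corollary~\ref{cor:clay} follows.

\section{Blow-up and Global Regularity for Geometric Shells}\label{sec:geometric}

We turn to \eqref{eq:geometric}. The fields $\psi_n,\widetilde\psi_n$ have pairwise disjoint spectra. Put $\nu_n=\nu\Lambda^{2\alpha n}$ and $k_n(t)=\langle e^{-\nu t(-\Delta)^\alpha}\widetilde\psi_n,\widetilde\psi_n\rangle$. By Plancherel's theorem,
\begin{equation}\label{eq:kernel}
 0<k_n(t)\leq e^{-\nu_nt},\qquad k_n(0)=1,\qquad k_n'\geq-C\nu_nk_n .
\end{equation}
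Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
 y_n(t)=y_n^{\mathrm{lin}}(t)+\int_0^tk_n(t-t')\,\lambda_nd_n(t')y_n(t')\dd t',
\end{equation}
where $y_n^{\mathrm{lin}}$ is the corresponding coefficient of the solution of the linear equation with the same datum and force.

\subsection{Global regularity}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}, parts (1) and (3)]
 Suppose that $T:=T_{\max}<\infty$. Let $h_n$ and $f_n(t)$ be the $L^2$ norms of the Fourier restrictions of $u^0$ and $f(t)$ to the spectrum of $\widetilde\psi_n$. By \eqref{eq:kernel}, \eqref{eq:duhamel} and Gronwall's inequality, $|y_n|\leq Y_n$, where
 \[
  Y_n'=\mu_nY_n+f_n,\qquad Y_n(0)=h_n,\qquad\mu_n:=\lambda_n|d_n|-\nu_n .
 \]
 The energy bound \eqref{eq:energy} gives $\nu_n\int_0^Td_n^2\to0$ as $n\to\infty$. Since $\mu_n\leq\lambda_n^2d_n^2/\nu_n$, it follows that
 \[
  \int_0^T\max\{\mu_n,0\}\dd t=o\bigl(\Lambda^{(5-4\alpha)n}\bigr).
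 \]

 If $\alpha\geq5/4$, this is bounded, and $Y_n\lesssim h_n+\int_0^Tf_n$. If $\alpha\geq5/6$, it is $o(\nu_n)$. Smoothness on $[0,T/2]$ gives $\mu_n\leq-\nu_n/2$ there for large $n$. When $f=0$, we conclude that $Y_n\leq h_n$ on $[0,T)$ for large $n$.

 In both cases, $\sup_{t<T}|y_n(t)|$ decays faster than every power of $\Lambda^{-n}$. All coefficients $x_n,y_n$ are bounded by \eqref{eq:energy}. Hence $\cC(u)$ is bounded in $H^3$ on $[0,T)$, and so is $u$. This contradicts Proposition~\ref{prop:local}.
\end{proof}

\subsection{Finite-time blow-up}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}, part (2)]
 Fix a large $n_0$. Starting from rest, apply a force $g_*(t)\psi_{n_0}$, where $g_*\geq0$ is smooth with integral $2$. If its support is short enough, then $x_{n_0}(t_{n_0})\geq3/2$ at a time $t_{n_0}$ just after it has ended.

 Fix $g_0\in C_c^\infty(0,1)$ with $g_0\geq0$ and $\int g_0=1$. For each $n\geq n_0$, we will apply the force
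 \begin{equation}\label{eq:seed}
  e^{-n^2}\lambda_n\,g_0\bigl(\lambda_n(t-t_n)\bigr)\widetilde\psi_n ,
 \end{equation}
 with $t_n$ chosen inductively. The energy inequality gives $\|u\|_{L^2}\leq3$. By \eqref{eq:duhamel}, each $y_j$ vanishes until its seed is applied. Thus the solution with finitely many seeds has bounded spectrum and is global, and $x_{n+1}(t_n)=y_n(t_n)=0$.

 Suppose that $X:=x_n(t_n)\geq1$. We claim that there is $t_{n+1}$ such that
 \begin{equation}\label{eq:transfer}
  1\leq\lambda_n(t_{n+1}-t_n)\leq n^3,\qquad x_{n+1}(t_{n+1})\geq X-2n^{-2}.
 \end{equation}
 Use the time $\tau=\lambda_n(t-t_n)$, and put $g=e^{-n^2}g_0$ and $\mu=C\nu_n/\lambda_n$ with $C$ large. Because $\alpha<5/4$, the number $\epsilon:=\mu n^3$ is exponentially small in $n$. As $y_{n+1}=0$ at this stage,
 \[
  x_n'\geq-y_n^2-\mu,\qquad|x_{n+1}'-y_n^2|\leq\mu,\qquad|y_n'-d_ny_n-g|\leq\mu .
 \]
 Let $I(\tau)=\int_0^\tau y_n^2$. For $0\leq\tau\leq n^3$, we obtain
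 \begin{equation}\label{eq:I}
  |x_{n+1}-I|\leq\epsilon,\qquad I\leq4,\qquad d_n\geq X-2I-2\epsilon .
 \end{equation}

 As long as $I\leq1/4$, we have $d_n\geq1/3$. During this time \eqref{eq:kernel} and \eqref{eq:duhamel} give $y_n\geq0$, and then
 \[
  y_n'\geq(d_n-\mu)y_n+g\geq\tfrac14y_n+g .
 \]
 Hence $I$ reaches $1/4$ at a time $\tau_1\leq4n^2+2$. Also $\tau_1>1$, because $|d_n|\leq6$ gives $|y_n|\lesssim\mu+e^{-n^2}$ on $[0,1]$.

 In particular, $gy_n\geq0$ at all times, and so $(y_n^2)'\geq2d_ny_n^2-6\mu$. Integrating and using \eqref{eq:I}, we find
 \[
  I'=y_n^2\geq2I(X-I)-22\epsilon .
 \]
 Thus $I'\geq(X-I)/4$ while $1/4\leq I\leq X-n^{-2}$. It follows that $I$ reaches $X-n^{-2}$ by the time $\tau_1+4\log(3n^2)\leq n^3$. The first such time defines $t_{n+1}$, and \eqref{eq:I} gives \eqref{eq:transfer}.

 For large $n_0$, the induction continues with $x_n(t_n)\geq1$ for all $n$. The times $t_n$ converge, and $\|u(t_n)\|_{H^s}\gtrsim\Lambda^{sn}$ for every $s>0$. Each Schwartz seminorm of each time derivative of \eqref{eq:seed} is $O(\Lambda^{Cn}e^{-n^2})$. The total force is therefore a Schwartz force.
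\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}, part (4)]
 Let $\nu=0$, $f=0$ and $u^0=\psi_0+\sum_{n\geq0}e^{-n^2}\widetilde\psi_n$. Then $y_n'=\lambda_nd_ny_n$ and $|y_n|\leq\|u^0\|_{L^2}$. Therefore
 \[
  \int_0^td_n\dd t'\leq\lambda_n^{-1}\bigl(n^2+\log\|u^0\|_{L^2}\bigr),\qquad n\geq0 .
 \]
 Moreover, $x_n'=\lambda_{n-1}y_{n-1}^2-\lambda_ny_n^2$ and $y_{-1}=0$. While the solution is smooth, this gives $\sum_{n\geq0}(n+1)d_n=\sum_{n\geq0}x_n=1$. Integrating in time, we conclude that
 \[
  T_{\max}\leq\sum_{n\geq0}(n+1)\lambda_n^{-1}\bigl(n^2+\log\|u^0\|_{L^2}\bigr)<\infty.\qedhere
 \]
\end{proof}

\subsection{Comparison of the two shell settings}

In both models, the cascade can advance only by amplifying a seed that is already present. At positive times, the datum leaves seeds of size at most $\exp(-cN^{2\alpha})$ at frequency $N$. The energy inequality limits their amplification to $\exp(o(N^{5-4\alpha}))$. These exponents balance at $\alpha=5/6$, the counterpart of the Katz--Pavlovi\'c threshold $1/3$. A smooth force can instead supply a seed of size $\exp(-c\log^2N)$ at the moment it is needed, and about $\log^2N$ turnover times suffice to amplify it.

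The models differ in how an active shell is kept in place during that time. For geometric shells, an isolated mode $\psi_n$ is an equilibrium of the inviscid dynamics. For super-exponential shells, the lower shells are too slow to disturb it, and Lemma~\ref{lem:inverse} controls its own instabilities.

In the Navier--Stokes equations, low frequencies do create high frequencies. Corollary~\ref{cor:clay} and Proposition~\ref{prop:gap} show that an unforced singularity, if one exists, depends on this effect in an essential way. Deleting an arbitrarily sparse sequence of octaves excludes every unforced singularity, while forced singularities can survive the deletion of all but a super-exponential sequence of them.

\end{document}
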